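\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\Y{\mathcal{Y}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Sawtooth inequalities and small volume]{Sawtooth inequalities and varieties of general type with small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For large $n$, we construct smooth projective $n$-folds of general type with volume less than $2^{-2^{0.57n}}$, and others whose first $2^{2^{0.57n}}$ plurigenera vanish. The previous examples had $n/2$ in place of $0.57n$. We also prove that every nondegenerate toric hypersurface of general type has volume at least $2^{-2^{0.7n}}$ for large $n$. So such hypersurfaces cannot reach the rate $2^{-2^n}$ attained by singular varieties. Both bounds come from an equivalence with an extremal problem for sums of dilated sawtooth functions.
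\end{abstract}

\maketitle

We prove that in every sufficiently high dimension $n$ there is a smooth complex projective variety $X$ of general type with
$$\vol(X)\le 2^{-\rho^n/n^7},$$
where $\rho=1.4851\ldots$ is the positive root of $\rho^6=2\rho^4+1$ (Theorem \ref{main}). Here $\vol(X)=\lim_{l\to\infty} n!\,h^0(X,lK_X)/l^n$. We also find $n$-folds of general type whose first $2^{\rho^n/n^7}$ plurigenera vanish. The best examples previously known to us have $\sqrt2$ in place of $\rho$.

Our varieties are birational to nondegenerate hypersurfaces in tori. For this class we prove a bound in the other direction as well. Let $v(n)$ be the infimum of the volumes of smooth models of $n$-dimensional nondegenerate hypersurfaces of general type. Then
$$v(n)\ge 2^{-O(\varphi^n n\log n)},$$
where $\varphi=1.618\ldots$ is the golden ratio (Theorems \ref{sawtooth} and \ref{lower}). In particular, for large $n$,
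$$2^{-2^{0.7n}}< v(n)< 2^{-2^{0.57n}}.$$
The lower bound applies to the resolution of a general hypersurface in any weighted projective space, whatever its singularities, as long as that resolution is of general type.

Both bounds come from a question about dilated sawtooth functions. Let $R(n)$ be the supremum of the numbers $R\ge2$ for which some $q_1,\dots,q_n\in(0,1]$ satisfy
$$\{q_1t\}+\dots+\{q_nt\}\ge\tfrac32\quad\text{for all real }t\in[2,R],$$
where $\{x\}$ is the fractional part. We show that for large $n$,
$$\bigl(4R(n+5)\bigr)^{-n}\le v(n)\le \frac{3}{R(\lfloor n-11\log_2n\rfloor)}.$$
So on the doubly exponential scale, the geometric problem and the sawtooth problem are equivalent.

By the work of Hacon--McKernan, Takayama and Tsuji, the volume of a smooth $n$-fold of general type has a positive lower bound depending only on $n$ \cite{HM,Takayama,Tsuji}. Ballico, Pignatelli and Tasin gave examples with volume about $n^{-n}$ \cite{BPT}. Esser, Tao, Totaro and Wang proved an optimal inequality for weighted sums of dilated sawtooth functions, and in the first version of their paper they used it to reach $\exp(-cn^{3/2}(\log n)^{1/2})$ \cite{ETTW}. Esser, Totaro and Wang then reached volume $2^{-2^{n/2}}$, and about $2^{2^{(n-4)/2}}$ vanishing plurigenera \cite[Theorem 1.1]{ETW}.

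With singularities one can go much further. Koll\'ar's conjecturally extremal pair has volume roughly $2^{-2^n}$ \cite{Kollar}, and Totaro and Wang attained the same rate with klt weighted hypersurfaces \cite{TW}. It is predicted in \cite{ETW} that the answer for smooth varieties lies somewhere between these two rates. Our results show that the exponent $n/2$ is not the answer, and that the exponent $n$ is out of reach for general hypersurfaces. We do not determine the exact exponent, and we prove no lower bound for varieties outside this class.

The geometric input is the description of toric hypersurfaces by the Fine interior, which goes back to Fine, Reid and Ishii. We use it in the form given by Batyrev \cite{Batyrev} and Giesler \cite{Giesler}. The upper bound for $R(n)$ adapts the Minkowski argument of Hensley \cite{Hensley} and Averkov \cite{Averkov} for simplices with one interior lattice point. The device of using each Sylvester weight twice and doubling the degree comes from \cite{ETW}; see also \cite{Kasprzyk}. The main new steps are a way to separate the two copies of each weight (Proposition \ref{cover}), and a general passage from frequencies to hypersurfaces (Proposition \ref{transfer}).

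\section{Dilated fractional parts on a long interval}

In this section, we bound $R(n)$ from above and construct the frequencies behind our examples. Following \cite{ETTW}, let $g(x)$ be the sawtooth function: the representative of $x$ modulo $1$ in $(-1/2,1/2]$. The inequality defining $R(n)$ is
\begin{equation}\label{saw}
\sum_{i=1}^n\{q_it\}\ge\tfrac32\qquad(2\le t\le R),
\end{equation}
with $0<q_i\le1$. We take $n\ge3$. The function $R(n)$ is nondecreasing, and the choice $q_i=1/4$ shows that $R(n)\ge3$. Let $f_1=f_2=1,\ f_3=2,\dots$ be the Fibonacci numbers.

\begin{theorem}\label{sawtooth}
\begin{itemize}
\item[(i)] For every $n\ge3$, we have $R(n)\le(192n^2)^{f_{n+1}}$.
\item[(ii)] For all sufficiently large $n$, we have $R(n)\ge2^{\rho^n/n^9}$.
\end{itemize}
\end{theorem}

Part (ii) will be deduced in section \ref{sectionexamples}, and it is not used before then.

\begin{proof}[Proof of (i)]
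Suppose that \eqref{saw} holds, with $q_1\ge\dots\ge q_n$. Put $a_i=16n/q_i$. For each $1\le j\le n$, Minkowski's theorem on linear forms gives an integer $1\le T_j\le a_1\cdots a_{j-1}$ with $|g(T_jq_i)|\le1/a_i$ for all $i<j$. (We take $T_1=1$.) Let $t_j=2T_j+\frac1{8n}$. Then $\{q_it_j\}\le\frac1{4n}$ for $i<j$.

If $t_j\le R$, then \eqref{saw} gives
$$\tfrac32<\tfrac14+1+\sum_{i>j}q_it_j.$$
Hence $j<n$ and $q_{j+1}\ge1/(4nt_j)$. Since $t_j\le3T_j$, it follows that
\begin{equation}\label{fib}
a_{j+1}\le192n^2\,a_1\cdots a_{j-1}.
\end{equation}

Let $J\le n$ be the first index with $t_J>R$. If $J=1$, then $R<3$. Otherwise $a_1\le a_2\le192n^2$. Using \eqref{fib} and the identity $1+f_1+\dots+f_{j-1}=f_{j+1}$, we get $a_j\le(192n^2)^{f_j}$ for $j\le J$ by induction. Therefore
$$R<3a_1\cdots a_{J-1}\le(192n^2)^{f_{n+1}}.\qedhere$$
\end{proof}

The factor $a_j$ is absent from \eqref{fib}, because a single fractional part cannot reach $3/2$. With that factor present, one would get the growth rate $2$ of Sylvester's sequence in place of $\varphi$.

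For constructions it is easier to work with a weaker condition. Let $0<c<1/2$ and $R\ge1$. Call a list of numbers $\alpha_1,\dots,\alpha_n\in(0,1]$ a \emph{$(c,R)$-cover} if, for every integer $1\le T\le R$, there are at least two indices $i$ with
$$g(T\alpha_i)\notin[-c\alpha_i,\,c].$$
This property is preserved if we decrease $c$ or $R$, or add members to the list.

\begin{lemma}\label{weak}
If \eqref{saw} holds and $R\ge3$, then $q_1,\dots,q_n$ is a $(\frac1{8n},\frac R3)$-cover.
\end{lemma}

\begin{proof}
Let $c=\frac1{8n}$ and $1\le T\le R/3$, and put $t=2T+2c\in[2,R]$. If $g(Tq_i)\in[-cq_i,c]$, then $\{q_it\}\le4c$. If this happened for all but at most one $i$, the sum in \eqref{saw} would be less than $1+4nc=3/2$.
\end{proof}

The model for our construction takes each number $1/A_k-1/A_{k+1}$ twice, where $A_{k+1}=A_k^2$. Two frequencies are then spent on each squaring, as in \cite{ETW}. We gain by moving the two members of each pair slightly apart. The displacements carry extra denominators, and this allows the faster recursion $A_{k+1}=A_k^2A_{k-2}$.

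\begin{proposition}\label{cover}
For all sufficiently large $r$, there is a $(2^{-r^3},2^{\rho^{2r}})$-cover with $2r$ members.
\end{proposition}

\begin{proof}
Put $c=2^{-r^3}$ and
$$A_{-1}=A_0=1,\qquad A_1=2^{r^2},\qquad A_{k+1}=A_k^2A_{k-2}\quad(k\ge1).$$
By induction $\log_2A_k\ge r^2\rho^{2k-4}$ for $k\ge1$, so $cA_{r+1}\ge2^{\rho^{2r}}$. Let $\gamma_k=1/(A_kA_{k-2})$ for $3\le k\le r$, and let $\gamma_k=0$ for all other $k$. Define
$$\alpha_k^\pm=\frac1{A_k}-\frac1{A_{k+1}}\pm\Bigl(\gamma_k-\tfrac12\gamma_{k+1}+\gamma_{k+2}\Bigr)\qquad(1\le k\le r).$$
Since $\gamma_l\le1/(A_1A_k)$ for $l\ge k$, we have $0<\alpha_k^\pm\le2/A_k$. We show that these numbers form a $(c,cA_{r+1})$-cover.

Let $\Phi$ be the linear map sending $(u,w)=(u_1,\dots,u_{r+1},w_3,\dots,w_r)$ to the vector with coordinates
$$\delta_0=u_{r+1},\qquad \delta_k^\pm=u_k-u_{k+1}\pm\bigl(w_k-\tfrac12w_{k+1}+w_{k+2}\bigr)\quad(1\le k\le r).$$
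Here $w_k=0$ unless $3\le k\le r$. The vector $\beta$ with $u_k=1/A_k$ and $w_k=\gamma_k$ is sent to $(1/A_{r+1},\alpha_k^\pm)$.

Fix an index $j$ and a sign $s$. Choose $\vartheta$ with $\cos\vartheta=1/4$, and put $\kappa_k=\cos((k-j)\vartheta)$. Then $\kappa_k-\frac12\kappa_{k-1}+\kappa_{k-2}=0$. So on the image of $\Phi$ we have
\begin{equation}\label{cosrel}
\sum_{k=1}^r\kappa_k(\delta_k^+-\delta_k^-)=0.
\end{equation}
Combining this with the telescoping sum of all the $\delta_k^\pm$ gives
\begin{equation}\label{posrel}
2\delta_0+\sum_{k=1}^r\bigl((1-s\kappa_k)\delta_k^++(1+s\kappa_k)\delta_k^-\bigr)=2u_1.
\end{equation}
For $m\ge1$, the recursion shows that $2\cos m\vartheta$ is an odd integer divided by $2^m$. Hence the coefficient of $\delta_j^s$ in \eqref{posrel} is zero, and all the other coefficients on the left lie in $[2^{-r},2]$.

Let $\Phi'$ be $\Phi$ with the coordinate $\delta_j^s$ deleted. This map is injective. Indeed, if all the other coordinates vanish, then so does $\delta_j^s$ by \eqref{cosrel}; this forces $w=0$ and then $u=0$. Each row of $2\Phi'$ consists of integers whose absolute values have sum at most $9$. By Cramer's rule, $\Phi'$ has a left inverse $\Psi$ with entries of size $2^{O(r)}$, and there is a positive integer $Q\le2^{O(r)}$ such that $Q\Psi$ and $Q\Phi'\Psi$ are integral.

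Now suppose that $1\le T\le cA_{r+1}$, and that $g(T\alpha_k^\pm)\in[-c\alpha_k^\pm,c]$ except possibly for $\alpha_j^s$. Let $\delta$ be the vector with $\delta_0=T/A_{r+1}$ and $\delta_k^\pm=g(T\alpha_k^\pm)$, omitting $\delta_j^s$. Its entries have absolute value at most $c$, and $\delta-T\Phi'\beta$ is integral. Put $(u,w)=\Psi\delta$. Then
\begin{equation}\label{cong}
(u,w)\equiv T\beta\pmod{Q^{-1}\Z}.
\end{equation}
The entries of $\delta-\Phi'\Psi\delta$ lie in $Q^{-1}\Z$ and have size at most $2^{O(r)}c$, so they vanish. Thus $\delta=\Phi'(u,w)$. Let $\mu$ be the largest absolute value of a coordinate of $(u,w)$. Then $0<\delta_0\le\mu\le2^{O(r)}c$.

By \eqref{cong}, we have the following congruences modulo $Q^{-1}\Z$:
\begin{gather*}
A_1u_1\equiv0,\qquad A_lw_{l+2}\equiv u_{l+2}\quad(1\le l\le r-2),\\
A_lu_{l+1}\equiv u_l\quad(l=1,2),\qquad A_lu_{l+1}\equiv w_l\quad(3\le l\le r).
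\end{gather*}
If $2QA_l\mu<1$, those with the factor $A_l$ are equalities, since both sides are smaller than $1/(2Q)$. This applies to $l=1$, and so $u_1=0$.

Let $k$ be the first index in $\{1,\dots,r\}$ with $2QA_k\mu\ge1$, or $k=r+1$ if there is none. The equalities show that $|u_l|\le\mu/A_1$ for $l\le k$ and $|w_l|\le\mu/A_1$ for $l\le k+1$. So for $l<k$ we have $|\delta_l^\pm|\le5\mu/A_1$. For $l\ge k$, our assumption on $T$ gives
$$\delta_l^\pm\ge-2c/A_k\ge-4cQ\mu\ge-\mu/A_1.$$
Thus every coordinate of $\delta$ is at least $-5\mu/A_1$. Since $u_1=0$, the relation \eqref{posrel} now shows that every coordinate of $\delta$ has absolute value at most $2^{O(r)}\mu/A_1$. Applying $\Psi$, we get $\mu\le2^{O(r)-r^2}\mu$. This is false for large $r$.
\end{proof}

\section{From hypersurfaces to sawtooth inequalities}

We now show that a hypersurface of small volume yields the inequality \eqref{saw} on a long interval.

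Let $M$ be a lattice of rank $n+1\ge2$, and let $P\subset M_\R$ be a lattice polytope of full dimension. A Laurent polynomial with Newton polytope $P$ defines a hypersurface in the torus with character lattice $M$. It is \emph{nondegenerate} if its closure in the toric variety of $P$ is transverse to all torus orbits. This holds when the coefficients are general. Write $X_P$ for a smooth projective model of such a hypersurface.

Let $\Y=\Y(P)$ be the set of nonconstant affine functions that are integral on $M$ and nonnegative on $P$. The \emph{Fine interior} of $P$ is
$$F=F(P)=\{x\in M_\R: y(x)\ge1\text{ for all }y\in\Y\}.$$
It is a polytope contained in the interior of $P$. If $y\in\Y$ takes the value $1$ somewhere on $F$, then $y=\nu-\min_P\nu$ for a primitive linear form $\nu$. Indeed, $y$ is a positive integer multiple of such a function plus a nonnegative constant.

We use the following known results. Volumes are normalized so that a unimodular simplex has volume $1$.

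\begin{itemize}
\item[(a)] (Batyrev \cite{Batyrev}.) The variety $X_P$ is of general type if and only if $\dim F\ge n$. If $\dim F=n+1$, its volume is $\Vol_{n+1}(F)$ plus the sum of the volumes $\Vol_n$ of the facets of $F$. If $\dim F=n$, its volume is $2\Vol_n(F)$.
\item[(b)] By adjunction, a point of $lF\cap M$ gives a nonzero section of $lK_{X_P}$. If $\dim F=n+1$ and $l\ge2$, then Giesler's formula for the plurigenera \cite{Giesler} gives $h^0(X_P,lK)\le\#(lF\cap M)$.
\end{itemize}

Each facet of $F$ is at lattice distance $1$ from the corresponding supporting hyperplane of $P$. (When $\dim F=n$, count $F$ as a facet from each side.) So both formulas in (a) say that
\begin{equation}\label{mixed}
\vol(X_P)=V(F,\dots,F,P),
\end{equation}
the mixed volume, normalized by $V(P,\dots,P)=\Vol_{n+1}(P)$.

\begin{theorem}\label{lower}
Let $X=X_P$ be of general type and dimension $n$.
\begin{itemize}
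\item[(i)] We have $\vol(X)\ge(4R(n+5))^{-n}$.
\item[(ii)] We have $H^0(X,lK_X)\neq0$ for every integer $l\ge4(n+1)R(n+5)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $H$ be the affine span of $F$, and let $\Y_H$ consist of the functions in $\Y$ that are nonconstant on $H$. By Gordan's lemma, the integral affine functions that are nonnegative on $P$ form a finitely generated monoid. So there is a finite subset of $\Y$ such that every member of $\Y$ dominates one of its members on $P$. The same is true of $\Y_H$.

If $\dim H=n+1$, put $z=0$. If $\dim H=n$, then two of the inequalities defining $F$ must be equalities on $H$, with opposite linear parts. These are $\nu-\min_P\nu\ge1$ and $\max_P\nu-\nu\ge1$ for a primitive $\nu$. In this case put $z=\nu-\min_P\nu-1$. In both cases, $z$ is an integral affine function with zero set $H$, and $|z|\le1$ on $P$. Also $H$ contains a lattice point, and $2(P\cap H)$ is a lattice polytope of the same dimension as $H$.

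Choose $x\in P\cap H$ to maximize $\min_{y\in\Y_H}y(x)$, and call the maximum $\lambda$. Evaluating at a point in the relative interior of $F$ shows that $\lambda>1$. Put $\epsilon=1-1/\lambda$. Then $x\in F$, and
\begin{equation}\label{inside}
(1-\epsilon)x+\epsilon(P\cap H)\subset F.
\end{equation}
(When $H=M_\R$, the number $1-\epsilon$ is the minimal multiplier of $P$ in the sense of \cite{Batyrev2}.)

The point $x$ is interior to $P$. By linear programming duality, some positive combination of functions $y_1,\dots,y_k\in\Y_H$ with $y_i(x)=\lambda$ is constant on $H$. Take a minimal such set. Then $k\le n+2$, and the combination is unique up to scaling, even among combinations with real coefficients. We normalize it so that
$$\sum_{i=1}^kq_iy_i=1+\zeta z$$
for some $\zeta\in\R$. Here $q_i>0$, and evaluating at $x$ gives $\sum q_i=1-\epsilon$.

We claim that
\begin{equation}\label{claim}
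\sum_{i=1}^k\{q_it\}\ge\tfrac32\qquad\text{if }2\le t\le\tfrac1{2\epsilon}\text{ and }\{t\}<\tfrac12.
\end{equation}
Put $m_i=\lfloor q_it\rfloor$. The sum equals $\lfloor t\rfloor-\sum m_i+\{t\}-t\epsilon$. So it is enough to show that the integer $\lfloor t\rfloor-\sum m_i$ is at least $2$. We may assume that the $m_i$ are not all zero.

Let $j$ be an integer nearest to $t\zeta$, and consider the integral affine function
$$y=\lfloor t\rfloor-\sum m_iy_i+jz=\sum\{q_it\}y_i-\{t\}+(j-t\zeta)z.$$
The second expression is greater than $-1$ on $P$. Since $y$ is integral at the vertices, $y\ge0$ on $P$.

Suppose that $y$ is constant on $H$. Then $m_i=bq_i$ for all $i$, with $0<b\le t$. The number $b$ is the value of $\sum m_iy_i$ on $H$, so it is an integer. But then $b\epsilon=b-\sum m_i$ is an integer in $(0,1/2]$, which is absurd. Hence $y\in\Y_H$, and
$$\lfloor t\rfloor-\sum m_i\ge\lfloor t\rfloor-\lambda\sum m_i=y(x)\ge\lambda>1.$$
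This proves \eqref{claim}.

Adding three frequencies equal to $1$ takes care of the times with $\{t\}\ge1/2$. We conclude that
\begin{equation}\label{epsR}
1/\epsilon\le2R(n+5).
\end{equation}

Put $\Pi=2(P\cap H)$. The mixed volume $V(\Pi,\dots,\Pi,P)$ is a positive integer. By \eqref{mixed}, \eqref{inside} and monotonicity of mixed volumes, $\vol(X)\ge(\epsilon/2)^n$. With \eqref{epsR}, this gives (i).

If $l\ge2(n+1)/\epsilon$, then $lF$ contains a translate of $(n+1)\Pi$. So it contains a parallelepiped of full dimension in $lH$ whose edges are lattice vectors. Since $lH$ contains a lattice point, so does this parallelepiped. Now (ii) follows from (b) and \eqref{epsR}.
\end{proof}

\section{From sawtooth inequalities to hypersurfaces}
\label{sectionexamples}

In this section, we turn an arbitrary cover into a hypersurface, at the cost of logarithmically many extra dimensions. Applied to Proposition \ref{cover}, this gives the new examples.

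\begin{theorem}\label{main}
Let $n$ be sufficiently large.
\begin{itemize}
\item[(i)] There is a smooth projective $n$-fold of general type with volume at most $2^{-\rho^n/n^7}$.
\item[(ii)] There is a smooth projective $n$-fold $X$ of general type with $H^0(X,lK_X)=0$ for $1\le l\le2^{\rho^n/n^7}$.
\item[(iii)] We have $v(n)\le3/R(\lfloor n-11\log_2n\rfloor)$.
\end{itemize}
The varieties in (i) and (ii) are birational to nondegenerate toric hypersurfaces.
\end{theorem}

\begin{proposition}\label{transfer}
Let $N$ be sufficiently large, $c=2^{-N^3}$, and $1\le R\le2^{2^N}$. Suppose that there is a $(c,R)$-cover with at most $N-11\log_2N$ members.
\begin{itemize}
\item[(i)] There is a variety $X_P$ of general type and dimension $N-1$ with volume at most $1/R$.
\item[(ii)] There is a variety $X_{P'}$ of general type and dimension $N+2$ with $H^0(X_{P'},lK)=0$ for $1\le l\le\sqrt R$.
\end{itemize}
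\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} and Theorem \ref{sawtooth}(ii)]
Take $N=n+1$ for (i) and $N=n-2$ for (ii). Apply Proposition \ref{transfer} to the cover of Proposition \ref{cover}, where $2r$ is the largest even integer at most $N-11\log_2N$. Since $11\log_2\rho<6.3$, we have $\log_2R=\rho^{2r}\ge2\rho^n/n^7$ for large $n$. This gives (i) and (ii).

For (iii), take $N=n+1$ and use the covers given by Lemma \ref{weak}. They satisfy $R\le2^{2^N}$ by Theorem \ref{sawtooth}(i).

Finally, (i) and Theorem \ref{lower} give $4R(n+5)\ge2^{\rho^n/n^8}$, which implies Theorem \ref{sawtooth}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
We build a system of $N$ weights which can be cut into two equal halves in several ways. The polytope $P$ will be twice the convex hull of the monomials whose weight is at most a bound slightly larger than the weight of a half.

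\smallskip
\textbf{Step 1: the weights.} Put $\alpha_0=c/R$, $D=\lceil\log_2N\rceil$ and $\tau=\lceil4\log_2N\rceil+1$. A member $\alpha<\alpha_0$ of the cover has $0<T\alpha<c$ for all $1\le T\le R$, so it can be discarded. After adding copies of $1$, we may assume that the cover consists of
$$\alpha_1,\dots,\alpha_n\in[\alpha_0,1],\qquad n=N-2D-2\tau-2.$$
We call these the \emph{main} weights. Choose subsets $S_1,\dots,S_D$ of $\{1,\dots,n\}$ that separate any two indices.

Let $s_0=2$, $s_{i+1}=s_i(s_i-1)+1$ be Sylvester's sequence. Recall that
$$s_\tau-1=s_0\cdots s_{\tau-1}\ge2^{2^{\tau-1}}\ge2^{N^4},\qquad \sum_{i<\tau}\frac1{s_i}=1-\frac1{s_\tau-1}.$$
Let $G$ be the first number of the form $s_j-1$ that is at least $N^2$. Then $G\le N^4$, and $G$ divides $s_\tau-1$. Put $L=(G+1)(s_\tau-1)$. The \emph{core} weights are the $\tau+1$ numbers
$$L/s_0,\ \dots,\ L/s_{\tau-1},\ 1,$$
each taken twice. These numbers divide $L$, and the displayed list has sum $L-G$.

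Finally we add $D$ pairs of \emph{balancing} weights $\beta\pm\eta_b$, for $1\le b\le D$. Define $\beta$ by
$$\tfrac12\sum_{i=1}^n\alpha_i+D\beta=G-\alpha_0.$$
Put $\Delta_b=\frac12\sum_{i=1}^n\alpha_i-\sum_{i\in S_b}\alpha_i$ for $1\le b\le D$, put $\Delta_0=-\Delta_D$, and let $\eta_b=(\Delta_b-\Delta_{b-1})/2$. Then
\begin{equation}\label{balance}
\sum_{a\le b}\eta_a-\sum_{a>b}\eta_a=\Delta_b.
\end{equation}
Since $\beta\ge N$ and $|\eta_b|\le n/2$, the balancing weights lie in $[1,G]$.

List all the weights as $\alpha_1,\dots,\alpha_N$. Identify $\R^N$ with the subspace $m_0=0$ of $\R^{N+1}$, and write $\wt(m)=\sum_{i=0}^N\alpha_im_i$. Let $\one=(1,\dots,1)\in\R^N$, so that $\wt(\one)=2(L-\alpha_0)$.

Let $h_b\in\{0,1\}^N$ be the vector that selects one member of each core pair, the main weights indexed by $S_b$, the weights $\beta+\eta_a$ for $a\le b$, and the weights $\beta-\eta_a$ for $a>b$. By \eqref{balance}, both $h_b$ and $\one-h_b$ have weight $L-\alpha_0$. In each of them, the part outside the core has weight $G-\alpha_0$. Define
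$$P_0=\operatorname{conv}\{m\in\Z_{\ge0}^N:\wt(m)\le L\},\qquad P=2P_0.$$
The polytope $P_0$ contains $0$ and the unit vectors $e_1,\dots,e_N$. Also, if $x\in P$ and $0\le x'\le x$ coordinatewise, then $x'\in P$.

\smallskip
\textbf{Step 2: the supporting hyperplanes near $\one$.} We claim that
\begin{equation}\label{tight}
\text{if }y\in\Y(P)\text{ and }y(\one)\le1,\text{ then }y\text{ is a coordinate function.}
\end{equation}
Let $\nu$ be the linear part of $y$, and put $T=-\min_{P_0}\nu$, a nonnegative integer. Then $\nu(\one)+2T\le y(\one)\le1$. It suffices to show that $T=0$. For then $\nu$ has nonnegative integer coefficients with sum at most $1$, and $\nu\ne0$.

Extend $\nu$ to $\R^{N+1}$ by $\nu(e_0)=0$, and consider the linear form
$$\psi(m)=\nu(m)+T\wt(m)/L.$$
It is nonnegative at every $m\in\R_{\ge0}\times\Z_{\ge0}^N$ of weight $L$. By scaling, it is also nonnegative at every such $m$ whose weight is a positive integer dividing $L$.

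For each $b$, the values of $\psi$ at $h_b+e_0$ and $\one-h_b+e_0$ are nonnegative integers with sum $\nu(\one)+2T\le1$. So $\psi$ vanishes at one of these two vectors. That vector is a sum of core unit vectors and a vector $\ell_b$ of weight $G$ supported outside the core. Each of these summands has weight dividing $L$, so $\psi$ vanishes on each of them. Thus $\psi(\ell_b)=0$, and $\psi(e_f)=0$ for some core index $f$ with $\alpha_f=1$.

Put $\ell=\ell_1+\dots+\ell_D$, and let $J$ be its support. Then $0\in J$. Since the sets $S_b$ separate the main indices, at most one main index lies outside $J$. Consider the lattice
$$\Lambda=\{m\in\R^J: m_i\in\Z\text{ for }i\ne0,\ \wt(m)\in\Z\},$$
which contains $\ell$. If $m\in\Lambda$ is nonnegative and $\wt(m)\le L$, then adding a multiple of $e_f$ brings the weight up to $L$. Hence $\psi(m)\ge0$.

The dual lattice $\Lambda^*$ consists of the vectors $T'(\alpha_i)_{i\in J}-k$, with $T'\in\Z$, $k\in\Z^J$ and $k_0=0$. Suppose that such a vector lies in $\prod_{i\in J}[-c\alpha_i,c]$. Its coordinate of index $0$ shows that $0\le T'\le R$. The cover property excludes $T'\ge1$, since $J$ omits at most one main index. So the vector is integral, and it is zero because $c\alpha_i\le cG<1$.

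We can now apply Lemma \ref{transference} below, with $d=|J|\le N$, $a=\alpha_0$ and $W=DG$. For large $N$, the quantities in that lemma satisfy $B\le2^{2N^3}$ and $\log(2B/a)\le2^{N+1}$. So $8dB\log(2B/a)\le2^{N^4}\le L$, as required. The lemma shows that $\psi$ vanishes on $\R^J$. In particular $T\alpha_0/L=\psi(e_0)=0$. This proves \eqref{tight}.

\smallskip
\textbf{Step 3: the volume.} By \eqref{tight}, $\one$ lies in $F(P)$, and so in the interior of $P$. Define $\theta>0$ by the condition that $(1-\theta)^{-1}\one$ lies on the boundary of $P$. Since $P$ is contained in the simplex
$$\Sigma=\{x\in\R_{\ge0}^N:\wt(x)\le2L\},$$
we have $\theta\le\alpha_0/L$. Put $\lambda=(1-\theta/3)^{-1}$ and $p=\lambda\one$. We claim that
\begin{equation}\label{deep}
y(p)\ge\lambda>1\qquad\text{for all }y\in\Y(P).
\end{equation}
This is clear for the coordinate functions. Any other $y$ has $y(\one)\ge2$. The point $p$ is at most one third of the way from $\one$ to $(1-\theta)^{-1}\one$, so $y(p)\ge4/3\ge\lambda$.

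It follows that $F(P)$ contains $\lambda^{-1}p+(1-\lambda^{-1})P$. By (a), $X_P$ is of general type.

On the other hand, every coordinate is at least $1$ on $F(P)$. So $F(P)\subset\one+(\alpha_0/L)\Sigma$. By \eqref{mixed},
$$\vol(X_P)\le\Bigl(\frac{\alpha_0}{L}\Bigr)^{N-1}\frac{(2L)^N}{\alpha_1\cdots\alpha_N}\le2^{N+1}\alpha_0^{N-1-n}\le2^{N+1}\alpha_0\le\frac1R.$$
Here we used that the main weights are at least $\alpha_0$, that the other weights are at least $1$, and that one of them is $L/2$. This proves (i).

\smallskip
\textbf{Step 4: vanishing plurigenera.} Choose a positive integer $w$ with $20/\theta\le w^2\le80/\theta$. We use the lattice
$$M'=\Z^N\times\{m\in\Z^3:m_1-m_2+wm_3\equiv0\bmod w^2\}.$$
Let $P'$ be the convex hull of $P\times\{0\}$ and the three points $(0,w^2e_j)$. Consider the point
$$p'=\bigl((1-6/w^2)p,\,2,2,2\bigr)=\Bigl(1-\frac6{w^2}\Bigr)(p,0)+\frac2{w^2}\sum_{j=1}^3(0,w^2e_j)$$
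of $P'$. A function $y'\in\Y(P')$ has the form $y'(u,m)=y(u)+\langle k,m\rangle$. Here $y$ is integral and nonnegative on $P$, and
$$k\in\Z^3+\Z\cdot w^{-2}(1,-1,w),\qquad y(0)+w^2k_j\ge0\quad(j=1,2,3).$$

If $y$ is nonconstant, or is a constant at least $2$, then \eqref{deep} gives $y'(p')\ge(1-6/w^2)\lambda$. This exceeds $1$, since $6/w^2<\theta/3$.

Otherwise $y$ is a constant $b\in\{0,1\}$ and $k\ne0$. Then $y'(p')=b+2(k_1+k_2+k_3)$. The numbers $k_1+k_2\in\Z$ and $k_3\in w^{-1}\Z$ are both nonnegative, because $k_j\ge-b/w^2$. If $k_1+k_2\ge1$, then $y'(p')\ge2$. If $k_1=k_2=0$, then $k_3$ is a positive integer, and again $y'(p')\ge2$. In the remaining case, $b=1$ and $k_1=-k_2=\pm w^{-2}$. Then $k_3\equiv\pm1/w$ modulo $1$, so $y'(p')\ge1+2/w$.

Thus the values $y'(p')$ are bounded below by a constant greater than $1$. As in Step 3, $F(P')$ has full dimension and $X_{P'}$ is of general type.

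Let $(u,m)\in F(P')$. All its coordinates are at least $1$, and $u\in\sigma P$, where $\sigma=1-(m_1+m_2+m_3)/w^2$. Since $u\ge\one$, we get $\one\in\sigma P$, and so $\sigma\ge1-\theta$. Therefore $m_1+m_2+m_3\le\theta w^2\le80$.

If $1\le l<w/80$, a point of $lF(P')$ consequently has $m_j\ge1$ and $m_1+m_2+m_3<w$. Then $0<m_1-m_2+wm_3<w^2$, so the point is not in $M'$. By (b), $H^0(X_{P'},lK)=0$ for $2\le l<w/80$. Finally $w^2\ge20LR/c$, so $w/80>2\sqrt R$. The vanishing for $l=1$ follows from that for $l=2$. This proves (ii).
\end{proof}

It remains to prove the lattice statement used in Step 2. We need the following transference theorem of H\aa stad \cite{Hastad}. Let $\Lambda$ be a lattice in a Euclidean space of dimension $d$, and let $x$ be a point of the dual space outside $\Lambda^*$. Then there is a nonzero $m\in\Lambda$ with
\begin{equation}\label{hastad}
|g(\langle m,x\rangle)|\ge\frac{|m|\,\operatorname{dist}(x,\Lambda^*)}{6d^2+1}.
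\end{equation}
The metric will be chosen by maximizing a logarithmic barrier function, as in interior point methods.

\begin{lemma}\label{transference}
Let $0<a,c\le1$ and $\alpha_1,\dots,\alpha_d\ge a$, and write $\wt(m)=\sum\alpha_im_i$. Let $\Lambda\subset\R^d$ be a lattice such that $\Lambda^*$ has no nonzero point in $\prod_i[-c\alpha_i,c]$. Let $\ell\in\Lambda$ have all coordinates at least $1$, and let $W\ge\max(1,\wt(\ell))$. Put
$$B=W\lceil1600d^4/c\rceil,$$
and let $L\ge8dB\log(2B/a)$. Suppose that a linear form $\psi$ vanishes at $\ell$, and that $\psi(m)\ge0$ for all $m\in\Lambda\cap\R_{\ge0}^d$ with $\wt(m)\le L$. Then $\psi=0$.
\end{lemma}

\begin{proof}
Put $\Gamma=400d^4$ and $j=\lceil4\Gamma/c\rceil$, so that $B=jW$. Among the points $z\in\Lambda$ with positive coordinates and $\psi(z)=0$, choose one that maximizes
$$U(z)=\sum_i\log z_i-\wt(z)/B.$$
A maximum exists because $\ell$ is such a point, and the superlevel sets of $U$ in the open orthant are compact.

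We have $U(z)\ge U(\ell)\ge-1$, and $\log z_i\le\log(2B/a)+\alpha_iz_i/(2B)$. Hence
$$\wt(z)\le2B\bigl(1+d\log(2B/a)\bigr)\le L/2.$$
Also $U(z+j\ell)\le U(z)$ gives $\log(1+j/z_i)\le1$, and so $z_i\ge j/2$ for every $i$.

Use the norm $|m|=(\sum m_i^2/z_i^2)^{1/2}$ and its dual norm $|v|_*=(\sum z_i^2v_i^2)^{1/2}$. Let $\omega_i=1/z_i-\alpha_i/B$. Suppose that $m\in\Lambda$ and $|m|\le1/2$. Then $z\pm m$ have positive coordinates and weight at most $L$. So $\psi(z\pm m)\ge0$, which forces $\psi(m)=0$. By maximality of $z$, and since $\log(1+s)\ge s-s^2$ for $|s|\le1/2$,
$$0\ge U(z\pm m)-U(z)\ge\pm\langle m,\omega\rangle-|m|^2.$$
We have shown that
\begin{equation}\label{short}
\psi(m)=0\ \text{ and }\ |\langle m,\omega\rangle|\le|m|^2\qquad\text{for }m\in\Lambda,\ |m|\le\tfrac12.
\end{equation}

Suppose that $\psi\ne0$, and scale it so that $|\psi|_*=\Gamma/2$. Choose a sign so that $x=\Gamma\omega\pm\psi$ has $|x|_*\ge\Gamma/2$. We claim that $\operatorname{dist}(x,\Lambda^*)\le\Gamma/4$.

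If not, put $h=6d^2+1$, and note that $\Gamma>8h^2$. By \eqref{hastad}, there is a nonzero $m\in\Lambda$ with $|g(\langle m,x\rangle)|\ge\Gamma|m|/(4h)$. The left side is at most $1/2$, so $|m|\le2h/\Gamma<1/(4h)$. Then \eqref{short} gives
$$|\langle m,x\rangle|\le\Gamma|m|^2<\Gamma|m|/(4h),$$
a contradiction.

So there is a $v\in\Lambda^*$ with $|v-x|_*\le\Gamma/4$. It is nonzero, and $|v-\Gamma\omega|_*\le\Gamma$. Thus $|v_i-\Gamma\omega_i|\le\Gamma/z_i$, and
$$-c\alpha_i\le-\frac{\Gamma\alpha_i}{B}\le v_i\le\frac{2\Gamma}{z_i}\le\frac{4\Gamma}{j}\le c$$
for every $i$. This contradicts the hypothesis on $\Lambda^*$.
\end{proof}

\begin{remark}
By Theorems \ref{lower} and \ref{main}(iii), the sequences $(\log(1/v(n)))^{1/n}$ and $(\log R(n))^{1/n}$ have the same upper limit and the same lower limit. These limits lie in $[\rho,\varphi]$, and we do not claim that either endpoint is sharp. Any better construction of covers, with $c$ as small as $2^{-n^3}$, gives smaller varieties through Proposition \ref{transfer}. It remains open whether the growth rate is less than $2$ for all smooth varieties of general type, as it is for nondegenerate hypersurfaces.
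\end{remark}

\begin{thebibliography}{99}

\bibitem{Averkov} G. Averkov. On the size of lattice simplices with a single interior lattice point. \emph{SIAM J. Discrete Math.} \textbf{26} (2012), 515--526.

\bibitem{BPT} E. Ballico, R. Pignatelli, and L. Tasin. Weighted hypersurfaces with either assigned volume or many vanishing plurigenera. \emph{Comm. Algebra} \textbf{41} (2013), 3745--3752.

\bibitem{Batyrev} V. Batyrev. Canonical models of toric hypersurfaces. \emph{Algebr. Geom.} \textbf{10} (2023). arXiv:2008.05814.

\bibitem{Batyrev2} V. Batyrev. Projecting lattice polytopes according to the Minimal Model Program. arXiv:2307.16306.

\bibitem{ETTW} L. Esser, T. Tao, B. Totaro, and C. Wang. Optimal sine and sawtooth inequalities. arXiv:2107.11058.

\bibitem{ETW} L. Esser, B. Totaro, and C. Wang. Varieties of general type with doubly exponential asymptotics. \emph{Trans. Amer. Math. Soc. Ser. B} \textbf{10} (2023). arXiv:2109.13383.

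\bibitem{Giesler} J. Giesler. The plurigenera of nondegenerate minimal toric hypersurfaces. arXiv:2112.10523.

\bibitem{HM} C. Hacon and J. McKernan. Boundedness of pluricanonical maps of varieties of general type. \emph{Invent. Math.} \textbf{166} (2006), 1--25.

\bibitem{Hastad} J. H\aa stad. Dual vectors and lower bounds for the nearest lattice point problem. \emph{Combinatorica} \textbf{8} (1988), 75--81.

\bibitem{Hensley} D. Hensley. Lattice vertex polytopes with interior lattice points. \emph{Pacific J. Math.} \textbf{105} (1983), 183--191.

\bibitem{Kasprzyk} A. Kasprzyk. Classifying terminal weighted projective space. arXiv:1304.3029.

\bibitem{Kollar} J. Koll\'ar. Log surfaces of general type; some remarks. \emph{Contemp. Math.} \textbf{162} (1994), 261--275.

\bibitem{Takayama} S. Takayama. Pluricanonical systems on algebraic varieties of general type. \emph{Invent. Math.} \textbf{165} (2006), 551--587.

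\bibitem{TW} B. Totaro and C. Wang. Klt varieties of general type with small volume. arXiv:2104.12200.

\bibitem{Tsuji} H. Tsuji. Pluricanonical systems of projective varieties of general type II. \emph{Osaka J. Math.} \textbf{44} (2007), 723--764.

\end{thebibliography}

\end{document}
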